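\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\ed{\mathrm{d}}
\def\W{\wedge}
\def\I{\mathcal I}
\def\B{\mathcal B}
\def\R{\mathbb R}
\def\lbb{[\![}
\def\rbb{]\!]}
\def\<{\langle}
\def\>{\rangle}

\title[Rigidity of Rank 2 B\"acklund Transformations]{Rigidity of a class of rank 2 B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu proved by computer algebra that the rank~2 B\"acklund transformations of Type $\mathscr A_1$ whose invariants satisfy $C_2,D_4,K\ne0$ and $S_i=0$ depend on finitely many constants and have cohomogeneity 2, 3 or 4. We prove this by hand. The two Monge-Amp\`ere systems fibre over a common 3-manifold, and separation of variables then yields a closed formula for the transformation in terms of two polynomials of degree at most one. The finiteness holds without the assumption $K\ne0$.
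\end{abstract}

\maketitle

\section{Introduction}

B\"acklund transformations first appeared in the theory of surfaces of constant negative curvature. They turn one solution of a partial differential equation (PDE) into a family of solutions of a second PDE, at the cost of integrating ordinary differential equations. Although examples have accumulated for well over a century, few classes of such transformations are understood completely.

Much of the modern work regards a B\"acklund transformation as a double fibration and applies Cartan's method of equivalence. For transformations of rank~1 between hyperbolic Monge-Amp\`ere systems, Clelland \cite{C02} classified the homogeneous ones and Hu \cite{Hu19} bounded the generality of the generic ones. Clelland and Ivey \cite{CI18} studied those that preserve the independent variables, using first integrals to pass from structure equations to coordinates. Anderson and Fels \cite{AF15} constructed transformations of various ranks by symmetry reduction.

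Rank~2 was taken up by Hu in \cite{Hu20}. The main result there (Theorems 4.7 and 4.8) concerns the transformations of Type $\mathscr A_1$ whose relative invariants satisfy
\[
C_2,D_4,K\ne0,\qquad S_1=S_2=S_3=S_4=0.
\]
It says that their germs are parametrized by four constants and that their cohomogeneity is 2, 3 or 4. The proof starts with 50 invariants of a canonical coframing. It eliminates 46 of them by repeatedly solving polynomial compatibility conditions in Maple, and ends with Cartan's generalization of Lie's third theorem. We know of no other proof.

Our purpose is to prove this result directly (Theorems \ref{rigidity} and \ref{cohomogeneity}). Instead of working with a coframing of the 7-dimensional total space, we treat the two Monge-Amp\`ere systems separately. Two observations make this possible.

First, the two systems fibre over a common 3-manifold, and the transformation is their fibre product (Lemma \ref{quotient}). They obey the same structure equations, with common coefficients apart from a function $t$ on one side and a function $\bar t\ne t$ on the other. A linear relation in $t$ with common coefficients must therefore be trivial. This removes the remaining common torsion (Lemma \ref{torsion}).

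Second, each system then splits as a product of a plane and a 3-manifold. The structure equations separate into two Riccati equations and a small system that can be integrated explicitly (Proposition \ref{normalform}). Existence, rigidity and the cohomogeneity are read off from the resulting formula.

The setting and the invariants in Section \ref{defs} are those of \cite{Hu20}, but no result of that paper is used. Beyond linear algebra, we need only the Frobenius theorem and the Poincar\'e lemma. No step requires a computer.

\section{B\"acklund Transformations}\label{defs}

Everything is smooth and local, and pull-back symbols are omitted. We write $\lbb\cdots\rbb$ for the vector bundle spanned by the enclosed forms and $\<\cdots\>$ for the algebraic ideal that they generate.

A form or a Pfaffian system on the total space of a submersion \emph{descends} if it is a pull-back from the base. A form descends exactly when it and its exterior derivative are semibasic. The \emph{derived system} of a Pfaffian system $J$ consists of the sections $\lambda$ with $\ed\lambda\equiv0$ mod $J$. The \emph{retracting space} of $J$ is the smallest bundle $C\supset J$ such that $\ed\lambda\in\Lambda^2C$ mod $J$ for all sections $\lambda$ (see \cite{BCG}). These will always have constant rank. If $J$ descends, then so do its derived system and retracting space, and each $\ed\lambda$ is congruent mod $J$ to a semibasic form.

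\subsection{Hyperbolic Monge-Amp\`ere systems}

\begin{Def}
A \emph{hyperbolic Monge-Amp\`ere system} is a 5-manifold $M$ with an ideal $\I=\<\theta,\vartheta^1\W\vartheta^2,\vartheta^3\W\vartheta^4\>$, where $(\theta,\vartheta^i)$ is a coframing with
\[
\ed\theta\equiv\vartheta^1\W\vartheta^2+\vartheta^3\W\vartheta^4\mod\theta.
\]
Its \emph{characteristic systems} are $\Xi_{10}=\lbb\theta,\vartheta^1,\vartheta^2\rbb$ and $\Xi_{01}=\lbb\theta,\vartheta^3,\vartheta^4\rbb$.
\end{Def}

\begin{Def}
A \emph{rank $2$ B\"acklund transformation} between two such systems $(M,\I)$ and $(\bar M,\bar\I)$ is a 7-manifold $N$ with a differential ideal $\B$ and submersions $\pi:N\to M$, $\bar\pi:N\to\bar M$. We require that $\B$ be algebraically generated by $\pi^*\I$ and two 1-forms that restrict to a coframing on each fibre of $\pi$, and likewise for $\bar\pi$.
\end{Def}

Let $B^1$ be the rank~3 bundle of 1-forms in $\B$. Modulo $B^1$, the 2-forms in $\B$ form a pencil with exactly two decomposable members. Thus, with a suitable labelling, the characteristic systems of $\B$ are
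\[
\chi_{10}=B^1+\Xi_{10}=B^1+\bar\Xi_{10},\qquad
\chi_{01}=B^1+\Xi_{01}=B^1+\bar\Xi_{01}.
\]
As in \cite{Hu20}, this pair is ordered. A \emph{contact equivalence} of two transformations is a diffeomorphism of total spaces that preserves $\B$, $\chi_{10}$ and $\chi_{01}$ and covers equivalences of the respective Monge-Amp\`ere systems.

\subsection{The case $\mathscr A_1$}

\begin{Def}
A transformation is of \emph{Type $\mathscr A_1$} if it has an \emph{adapted coframing}. This means a coframing $(\omega^0,\bar\omega^0,\gamma,\omega^1,\dots,\omega^4)$ in which $\omega^0$ and $\bar\omega^0$ are multiples of the two contact forms,
\[
B^1=\lbb\omega^0,\bar\omega^0,\gamma\rbb,\quad
\chi_{10}=B^1+\lbb\omega^1,\omega^2\rbb,\quad
\chi_{01}=B^1+\lbb\omega^3,\omega^4\rbb,
\]
and
\begin{equation}\label{adapted}
\left\{
\begin{aligned}
\ed\omega^0&=\lambda\W\omega^0+A\,\omega^1\W\omega^2+\omega^3\W(\omega^4+\gamma),\\
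\ed\bar\omega^0&=\bar\lambda\W\bar\omega^0+\omega^1\W(\omega^2+\gamma)+\epsilon A\,\omega^3\W\omega^4,\\
\ed\gamma&\equiv C_0\,\omega^0\W\bar\omega^0+\textstyle\sum_{i=1}^4\omega^i\W(C_i\omega^0+D_i\bar\omega^0)\mod\gamma.
\end{aligned}\right.
\end{equation}
Here $\lambda,\bar\lambda$ are 1-forms, $\epsilon=\pm1$, $A>0$ and $A^2\ne\epsilon$.
\end{Def}

Let $Z$ be the vector field dual to $\gamma$ in this coframing. The invariants $K$ and $S_i$ of \cite{Hu20} are given by $2K=(\lambda-\bar\lambda)(Z)$ and
\[
\begin{aligned}
\ed\omega^i&\equiv S_i\,\omega^3\W\omega^4\mod\chi_{10}&&(i=1,2),\\
\ed\omega^i&\equiv S_i\,\omega^1\W\omega^2\mod\chi_{01}&&(i=3,4).
\end{aligned}
\]
From now on we fix a point $p\in N$ and assume that
\begin{equation}\label{hyp}
C_2,D_4\ne0,\qquad S_i=0\quad(i=1,\dots,4).
\end{equation}

\section{Structure Reduction}\label{reduction}

\subsection{Normalized forms}

Reducing $\ed(\ed\gamma)=0$ modulo $B^1$ gives
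\[
(C_1,C_2)=-\epsilon A(D_1,D_2),\qquad (D_3,D_4)=-A(C_3,C_4).
\]
So, by adding multiples of $\omega^1$ to $\omega^2$ and of $\omega^3$ to $\omega^4$, we can arrange that $C_1=D_1=C_3=D_3=0$. This does not affect $Z$, $K$ or \eqref{hyp}. Put
\begin{equation}\label{names}
\begin{aligned}
\xi&=\omega^2,&\eta&=\omega^4+\gamma,&\tau&=-C_2\omega^0,&t&=-C_4/C_2,\\
\bar\xi&=\omega^2+\gamma,&\bar\eta&=\omega^4,&\bar\tau&=D_2\bar\omega^0,&\bar t&=-D_4/D_2,
\end{aligned}
\end{equation}
and
\[
\alpha=-D_4\omega^1,\quad\beta=-C_2\omega^3,\quad
\Psi=\tau\W(t\eta-\xi),\quad\bar\Psi=\bar\tau\W(\bar t\bar\eta-\bar\xi).
\]
Then
\[
\gamma=\bar\xi-\xi=\eta-\bar\eta,\qquad\sigma:=\xi+\eta=\bar\xi+\bar\eta.
\]
The functions $t=D_4/(AC_2)$ and $\bar t=\epsilon A^2t$ are nonzero, and
\begin{equation}\label{distinct}
t\ne\bar t\quad\text{at every point.}
\end{equation}
The equations \eqref{adapted} become
\begin{align}
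\ed\tau&\equiv t^{-1}\alpha\W\xi+\beta\W\eta\mod\tau,\label{dtau}\\
\ed\gamma&\equiv\bar\Psi-\Psi+C_0\,\omega^0\W\bar\omega^0\mod\gamma,\label{dgamma}
\end{align}
together with the barred version of \eqref{dtau}. The situation is symmetric under the exchange of barred and unbarred objects, which fixes $\alpha,\beta,\sigma$ and reverses $\gamma$. \emph{Every statement about $M$ below is understood to include its counterpart for $\bar M$.}

The bundle $E=\pi^*T^*M$ is the retracting space of the contact form, so \eqref{dtau} gives
\[
E=\lbb\tau,\alpha,\xi,\beta,\eta\rbb,\qquad
\bar E=\lbb\bar\tau,\alpha,\bar\xi,\beta,\bar\eta\rbb,\qquad
W:=E\cap\bar E=\lbb\alpha,\beta,\sigma\rbb.
\]
Moreover, $\Xi_{10}=E\cap\chi_{10}=\lbb\tau,\alpha,\xi\rbb$ and $\Xi_{01}=E\cap\chi_{01}=\lbb\tau,\beta,\eta\rbb$.

\begin{lemma}\label{lines}
We have $C_0=0$ and
\begin{equation}\label{cong}
\begin{aligned}
\ed\alpha&\equiv0,&\ed\xi&\equiv t\tau\W\eta&&\mod\alpha,\xi,\\
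\ed\beta&\equiv0,&\ed\eta&\equiv\tau\W\xi&&\mod\beta,\eta.
\end{aligned}
\end{equation}
The line bundles spanned by $\alpha,\beta,\xi,\eta$ descend to $M$, and $\alpha,\beta$ are integrable.
\end{lemma}

\emph{Proof.} Since $S_1=S_2=0$ and $\ed\gamma\equiv0$ mod $B^1$, the forms $\ed\alpha$, $\ed\xi$ and $\ed\bar\xi$ vanish mod $\chi_{10}$. As $\Xi_{10}$ descends, $\ed\alpha$ and $\ed\xi$ are multiples of $\beta\W\eta$ mod $\Xi_{10}$, and so they vanish mod $\Xi_{10}$. Thus $\lbb\alpha,\xi\rbb$ is the derived system of $\Xi_{10}$, and it descends too. It follows that
\[
\ed\alpha,\ed\xi\in\tau\W\lbb\beta,\eta\rbb\mod\alpha,\xi,\qquad
\ed\alpha,\ed\bar\xi\in\bar\tau\W\lbb\beta,\bar\eta\rbb\mod\alpha,\bar\xi.
\]
Modulo $\alpha,\xi,\bar\xi$, the forms $\tau,\bar\tau,\beta$ and $\eta\equiv\bar\eta$ are independent. Comparing the two statements gives $\ed\alpha\equiv0$. Comparing $\ed\gamma=\ed\bar\xi-\ed\xi$ with \eqref{dgamma} gives $C_0=0$ and the congruence for $\ed\xi$. The second line of \eqref{cong} follows in the same way from $S_3=S_4=0$ and $\gamma=\eta-\bar\eta$.

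By \eqref{cong}, the system $\lbb\alpha,\xi\rbb$ has derived system $\lbb\alpha\rbb$ and retracting space $\lbb\alpha,\xi,\tau,\eta\rbb$. The latter meets $\lbb\beta,\eta\rbb$ in $\lbb\eta\rbb$. Hence $\lbb\alpha\rbb$ and $\lbb\eta\rbb$ descend, and similarly $\lbb\beta\rbb$ and $\lbb\xi\rbb$.

Finally, $\lbb\alpha\rbb$ descends to both $M$ and $\bar M$. So, modulo $\alpha$, the form $\ed\alpha$ lies in $\Lambda^2W$ and is a multiple of $\beta\W\sigma$. This multiple is zero by \eqref{cong}. The same argument applies to $\beta$. \qed

\medskip
Multiplying $\omega^0,\bar\omega^0,\gamma,\omega^2,\omega^4$ by a nonvanishing function $c$ gives another adapted coframing. We call this a \emph{rescaling}. It multiplies $\xi,\eta,\bar\xi,\bar\eta$ by $c$, divides $\alpha,\beta,Z,K$ by $c$, and fixes $\tau,\bar\tau,t,\bar t$.

\begin{remark}\label{intrinsic}
Up to rescaling, $\alpha$, $\beta$ and the objects \eqref{names} do not depend on the adapted coframing. Indeed, the proof above constructs the line bundles from the characteristic systems. The only linear relation among $\xi,\eta,\bar\xi,\bar\eta$ is $\xi+\eta=\bar\xi+\bar\eta$, and it fixes these four forms up to a common factor. Then \eqref{cong} and \eqref{dtau} determine the rest.
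\end{remark}

\subsection{A common quotient}

By Lemma \ref{lines}, there are functions $x,y$, vanishing at $p$, such that $\alpha=m\,\ed x$ and $\beta$ is a multiple of $\ed y$. They descend to $M$ and to $\bar M$. We choose $y$ with $\ed y=\beta$ at $p$, and rescale so that $\beta=\ed y$ everywhere.

\begin{lemma}\label{quotient}
The forms $\xi,\eta,\tau$ and the function $t$ descend to $M$. The system $W$ is Frobenius, and $\alpha,\beta,\sigma$ descend to its leaf space $Q$. There are a $1$-form $\rho$ and functions $u,u',v,v'$ on $Q$, the same for $M$ and $\bar M$, such that
\begin{equation}\label{streq}
\begin{aligned}
\ed\xi&=\rho\W\xi+\Psi+\Omega_1,&\Omega_1&=\alpha\W(u\sigma+u'\beta),\\
\ed\eta&=\rho\W\eta-\Psi+\Omega_2,&\Omega_2&=\beta\W(v\sigma+v'\alpha).
\end{aligned}
\end{equation}
\end{lemma}

\emph{Proof.} Write $\tau,\xi,\eta$ as $\nu_0,\nu_1,\nu_2$ times forms on $M$. By \eqref{cong} and \eqref{dtau}, the four functions
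\begin{equation}\label{four}
\frac{\nu_0\nu_1}{\nu_2},\qquad\frac{\nu_2}{\nu_0},\qquad\frac{t\nu_0\nu_2}{\nu_1},\qquad\frac{m\nu_1}{t\nu_0}
\end{equation}
descend to $M$. Multiplying the first two and the last two, we see that $\xi$ and $m\eta$ descend to $M$.

Next, $T^*N/W$ is the direct sum of $E/W=\lbb\tau,\xi\rbb$ and $\bar E/W=\lbb\bar\tau,\bar\xi\rbb$. Since $\gamma=\bar\xi-\xi$, inspection of the mixed terms shows that, for any 1-form $\varphi$,
\begin{equation}\label{mixed}
\varphi\W\gamma\in\Lambda^2E+\Lambda^2\bar E\quad\Longrightarrow\quad\varphi\in W+\lbb\gamma\rbb.
\end{equation}
This applies to $\ed m$, because
\[
\ed m\W\gamma=\ed(m\eta)-\ed(m\bar\eta)-m(\ed\bar\xi-\ed\xi).
\]
So $\ed m\equiv m_0\gamma$ mod $W$ for some function $m_0$.

Now calculate modulo $W$ and $\gamma$, where $\bar\xi\equiv\xi\equiv-\eta\equiv-\bar\eta$ and $\tau,\bar\tau,\xi$ are independent. The form $\ed\sigma\equiv\ed\xi+m^{-1}\ed(m\eta)$ is a multiple of $\tau\W\xi$. By symmetry it is also a multiple of $\bar\tau\W\xi$, so $\ed\sigma\equiv0$. As $W=\lbb\ed x,\ed y,\sigma\rbb$, we obtain
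\[
0=\ed(\ed m)\equiv m_0\,\ed\gamma\equiv m_0\big((1+t)\tau-(1+\bar t)\bar\tau\big)\W\xi.
\]
By \eqref{distinct}, $m_0=0$. Thus $m$ descends to $M$ and $\bar M$, and by \eqref{four} the objects $\eta,\tau,t$ descend to $M$. In particular, $\sigma$ descends to both sides. Hence $\ed\sigma\in\Lambda^2E\cap\Lambda^2\bar E=\Lambda^2W$, and $W$ is Frobenius. A form that descends to both $M$ and $\bar M$ descends to $Q$.

By \eqref{dgamma}, there is a 1-form $\rho$ with
\[
(\ed\bar\xi-\bar\Psi)-(\ed\xi-\Psi)=\rho\W\gamma,
\]
and by \eqref{mixed} we may take $\rho\in W$. Then
\[
\Omega_1:=\ed\xi-\Psi-\rho\W\xi=\ed\bar\xi-\bar\Psi-\rho\W\bar\xi
\]
lies in $\Lambda^2W$. The forms $\rho$ and $\Omega_1$ are the components of $\ed\xi-\Psi$ in $(W\W\xi)\oplus\Lambda^2W$. So they descend to $M$, likewise to $\bar M$, and hence to $Q$. Setting $\Omega_2=\ed\sigma-\rho\W\sigma-\Omega_1$ gives the equation for $\ed\eta$. By \eqref{cong}, $\Omega_1$ has no $\beta\W\sigma$ term and $\Omega_2$ has no $\alpha\W\sigma$ term. \qed

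\subsection{Vanishing of the common torsion}

We can now work on $M$, with the coframing $(\alpha,\beta,\xi,\eta,\tau)$. Subscripts denote components in this coframing, and $t_\alpha$ means $(\ed t)_\alpha$. Define a 1-form $\mu$ by
\begin{equation}\label{mu}
\ed\tau=\mu\W\tau+t^{-1}\alpha\W\xi+\beta\W\eta,\qquad\mu_\tau=0.
\end{equation}

\begin{lemma}\label{torsion}
We have $\Omega_1=\Omega_2=0$, $\ed\rho=(\alpha+\beta)\W\sigma$, and
\[
\mu_\alpha=\mu_\beta=t_\alpha=t_\beta=0,\qquad t_\tau=t(t-1).
\]
\end{lemma}

\emph{Proof.} We differentiate $\ed\xi$, $\ed\tau$ and $\ed t$ in turn.

\emph{Step 1.} By \eqref{streq} and \eqref{mu}, the identity $\ed(\ed\xi)=0$ reads
\begin{multline*}
\big(\ed\rho-(\alpha+\beta)\W\sigma\big)\W\xi+(\ed\Omega_1-\rho\W\Omega_1)\\
=\tau\W\big((\ed t+t\mu)\W\eta-\mu\W\xi+t\Omega_2-\Omega_1\big).
\end{multline*}
Both brackets on the left are forms on $Q$. Hence $\ed\rho=(\alpha+\beta)\W\sigma$, and the bracket on the right vanishes mod $\tau$. Its $\alpha\W\beta$ component gives $u'+tv'=0$. We also have $u'+\bar tv'=0$, so $u'=v'=0$ by \eqref{distinct}. Its components along $\alpha\W\xi$, $\beta\W\xi$, $\alpha\W\eta$ and $\beta\W\eta$ give
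\begin{equation}\label{comps}
\mu_\alpha=-u,\quad\mu_\beta=tv,\quad t_\alpha=(1+t)u,\quad t_\beta=-t(1+t)v.
\end{equation}

\emph{Step 2.} Since $\ed\beta=0$, the identity $\ed(\ed\tau)=0$ reads
\[
\ed\mu\W\tau-\mu\W(t^{-1}\alpha\W\xi+\beta\W\eta)+\ed(t^{-1}\alpha)\W\xi-t^{-1}\alpha\W\ed\xi-\beta\W\ed\eta=0.
\]
Modulo $\tau$, it says that $(\rho-\mu)\W\beta\W\eta$ is divisible by $\alpha\W\xi$. This forces $\mu-\rho\in\lbb\beta,\eta\rbb$. Therefore
\[
\ed\mu\equiv\ed\rho\equiv\alpha\W\xi\mod\tau,\beta,\eta.
\]
The $\alpha\W\xi\W\tau$ component of the identity is now $1-t^{-2}t_\tau-t^{-1}=0$, that is, $t_\tau=t(t-1)$.

\emph{Step 3.} Modulo $\xi,\eta$, we have $\ed\xi\equiv\ed\eta\equiv0$ and
\[
\ed t\equiv(1+t)(u\alpha-tv\beta)+t(t-1)\tau,\qquad
\ed\tau\equiv(tv\beta-u\alpha)\W\tau.
\]
The forms $u\alpha$ and $v\beta$ are defined on $Q$, so their derivatives have no $\tau$ terms. The $\alpha\W\tau$ and $\beta\W\tau$ components of $\ed(\ed t)=0$ are thus
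\[
(3t-1)u=0,\qquad t^2(t-3)v=0.
\]
The same equations hold with $\bar t$, so $u=v=0$ by \eqref{distinct}. The remaining claims follow from \eqref{comps}. \qed

\section{Type $\mathscr A_1$}

\subsection{Coordinate forms}

Let $x_0\in\R$, and let $L(w),\bar L(w)$ be real polynomials of degree at most one such that $1+L(0)$ and $1+\bar L(0)$ are nonzero and distinct. Let $M_L$ be a neighborhood of the point $(x,y,w,g,z)=(x_0,0,0,1,0)$ in $\R^5$. On $M_L$ put
\[
a=\frac{x}{1+xw},\quad b=\frac{y}{1+yw},\quad f=g+L(w),\quad
\phi=-\int_1^g\frac{\ed\zeta}{\zeta^2(\zeta+L(w))},
\]
\begin{equation}\label{model}
\xi=fg(\ed z+\phi\,\ed w),\quad\eta=\ed w-\xi,\quad
\tau=\frac{-\ed g+ga\,\xi+(fb-L')\eta}{f},
\end{equation}
and $\I_L=\<\tau,\ed x\W\xi,\ed y\W\eta\>$. Define $M_{\bar L}$ in the same way, with coordinates $(x,y,w,\bar g,\bar z)$.

\begin{Def}
The \emph{model} $N(x_0,L,\bar L)$ is the fibre product of $M_L$ and $M_{\bar L}$ over $(x,y,w)$-space, with its two projections, its evident base point, and the ideal
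\[
\B=\<\tau,\ \bar\tau,\ \bar\xi-\xi,\ \ed x\W\xi,\ \ed y\W\eta\>.
\]
\end{Def}

\begin{Prop}\label{normalform}
A Type $\mathscr A_1$ transformation satisfying \eqref{hyp} is contact equivalent near $p$ to a model near its base point. After a rescaling with $c(p)=1$, the equivalence identifies $\xi,\eta,\tau$ with \eqref{model} and $t$ with $f/g$.
\end{Prop}

\emph{Proof.} \emph{Step 1: splitting $M$.} By Lemma \ref{torsion}, $\ed\sigma=\rho\W\sigma$. So $Q$ has coordinates $(x,y,w)$, centred at the image of $p$, with $\sigma=e\,\ed w$. We reparametrize $w$ so that $e=1$ on the $w$-axis, and then rescale by $1/e$. This replaces $\rho$ by $\rho-\ed\log e$ and preserves \eqref{streq}, \eqref{mu} and Lemma \ref{torsion}. Now $\sigma=\ed w$, so $\rho=r\,\ed w$ for a function $r$ on $Q$. The equation for $\ed\rho$ gives
\[
\alpha=r_x\,\ed x,\qquad\beta=r_y\,\ed y,\qquad r_y(0,0,w)=1.
\]

The system $\lbb\tau,\xi,\eta\rbb$ is Frobenius. So $M$ is locally the product of the $(x,y)$-plane and the 3-dimensional leaf space $P$ of this system. By Lemma \ref{torsion}, $\xi$, $\eta$, $w$ and $t$ descend to $P$, while
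\[
\mathcal L_{\partial_x}\tau=t^{-1}r_x\,\xi,\qquad\mathcal L_{\partial_y}\tau=r_y\,\eta.
\]
These two Lie derivatives commute, so $r_{xy}=0$. We may therefore write
\[
r=a(x,w)+b(y,w),\qquad b(0,w)=0,\quad b_y(0,w)=1,
\]
and the form
\begin{equation}\label{tau0}
\tau_0=\tau-t^{-1}a\,\xi-b\,\eta
\end{equation}
descends to $P$. Substituting \eqref{tau0} in \eqref{streq}, we obtain on $P$
\begin{equation}\label{Peq}
\left\{
\begin{aligned}
\ed\xi&=-\ed\eta=\tau_0\W(t\eta-\xi),\\
\ed\tau_0&=e_0\,\xi\W\eta+\tau_0\W(e_1\xi+s\eta),\\
\ed t&=t(t-1)\tau_0+t_1\xi+t_2\eta,
\end{aligned}\right.
\end{equation}
where the last two lines define the functions $e_0,e_1,s,t_1,t_2$.

\emph{Step 2: separating variables.} Differentiate \eqref{tau0} using \eqref{Peq} and $\ed w=\xi+\eta$, and then express $\tau_0$ in terms of $\tau$. The result is
\begin{equation}\label{identity}
\begin{aligned}
\ed\tau={}&\big((a-b-e_1)\xi+(tb-a-s)\eta\big)\W\tau\\
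&+t^{-1}\alpha\W\xi+\beta\W\eta+\Delta\,\xi\W\eta,
\end{aligned}
\end{equation}
where
\[
\Delta=e_0+(b_w+b^2+e_1b)-t^{-1}(a_w+a^2+ha),\qquad h=s-t_2/t.
\]
By \eqref{mu}, $\Delta=0$. Differentiating with respect to $y$ at $y=0$ gives $e_1=0$. Then $b_w+b^2$ is independent of $y$, and it vanishes at $y=0$. Thus
\begin{equation}\label{riccati}
b_w+b^2=0,\qquad a_w+a^2+ha=k,\qquad\text{where }k=te_0.
\end{equation}
Since $a_x\ne0$, the second equation and its $x$-derivative at $x=0$ determine $h$ and $k$ in terms of $a$. So $h$ and $k$ are functions of $w$ alone, and they are the same for $M$ and $\bar M$.

\emph{Step 3: $h=k=0$.} Write $\ed s=s_0\tau_0+s_1\xi+s_2\eta$, and recall that $e_0=k/t$, $e_1=0$ and $t_2=t(s-h)$. By \eqref{Peq}, the identities $\ed(\ed\xi)=0$ and $\ed(\ed\tau_0)=0$ give
\[
t_1=s,\qquad s_1=-2k.
\]
The $\tau_0\W\xi$ and $\tau_0\W\eta$ components of $\ed(\ed t)=0$ give
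\[
s_0=t(s+h),\qquad s_0=t(s-2h).
\]
Hence $h=0$. The $\xi\W\eta$ component is then $(t-1)k+ts_1-s_2+s^2=0$, so
\[
\ed s=ts\,\tau_0-2k\,\xi+\big(s^2-(1+t)k\big)\eta.
\]
The $\tau_0\W\xi$ component of $\ed(\ed s)=0$ is
\[
0=-(s^2-2tk)+2k+\big(s^2-(1+t)k\big)=(1+t)k.
\]
The same holds with $\bar t$, so $k=0$. We are left with
\begin{equation}\label{Pfinal}
\begin{aligned}
\ed\xi&=-\ed\eta=\tau_0\W(t\eta-\xi),&\ed\tau_0&=s\,\tau_0\W\eta,\\
\ed t&=t(t-1)\tau_0+s\,\xi+ts\,\eta,&\ed s&=ts\,\tau_0+s^2\eta.
\end{aligned}
\end{equation}

\emph{Step 4: integrating.} Take $a|_{w=0}$ and $b|_{w=0}$ as the new coordinates $x$ and $y$, and let $x_0=x(p)$. By \eqref{riccati}, $a=x/(1+xw)$ and $b=y/(1+yw)$.

For $\kappa=t\tau_0+s\eta$, the equations \eqref{Pfinal} give
\[
\ed\kappa=0,\qquad\ed s=s\kappa,\qquad\ed(t-1)=(t-1)\kappa+s\,\ed w.
\]
Write $\kappa=-\ed g/g$ with $g(p)=1$. Then $sg$ is constant and $\ed((t-1)g)=sg\,\ed w$. So $(t-1)g$ is a polynomial $L(w)$ of degree at most one. With $f=g+L(w)$, we have
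\begin{equation}\label{solved}
t=f/g,\qquad s=L'/g,\qquad\tau_0=-(\ed g+L'\eta)/f.
\end{equation}
The equation for $\ed\xi$ becomes $\ed\xi=(\ed f/f+\ed g/g)\W\xi-(\ed g/g)\W\ed w$, that is,
\[
\ed\Big(\frac{\xi}{fg}\Big)=-\frac{\ed g\W\ed w}{fg^2}=\ed(\phi\,\ed w).
\]
Hence $\xi=fg(\ed z+\phi\,\ed w)$ for a function $z$ on $P$ vanishing at $p$. Together with \eqref{tau0} and \eqref{solved}, this is \eqref{model}.

The differentials of $x,y,w,g,z$ span $E$, so these functions are coordinates on $M$. The same argument applies to $\bar M$, with the same $x,y,w$. Since $E+\bar E=T^*N$, the manifold $N$ is locally the fibre product. The ideals agree with those of the model, and $1+L(0)=t(p)$ and $1+\bar L(0)=\bar t(p)$ are nonzero and distinct. \qed

\begin{Prop}\label{converse}
Every model is a Type $\mathscr A_1$ transformation satisfying \eqref{hyp}.
\end{Prop}

\emph{Proof.} Define $t,s,\tau_0$ by \eqref{solved}, and put $\alpha=a_x\ed x$, $\beta=b_y\ed y$ and $\rho=(a+b)\ed w$. Reversing the last calculation gives the first equation of \eqref{Pfinal}. The other three follow by differentiating \eqref{solved}. So $\ed\xi=\rho\W\xi+\Psi$ and $\ed\eta=\rho\W\eta-\Psi$, and \eqref{identity} holds with $e_1=\Delta=0$. In particular, $\I_L$ is a hyperbolic Monge-Amp\`ere system.

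For $\gamma=\bar\xi-\xi$ we get $\ed\gamma=\rho\W\gamma+\bar\Psi-\Psi$, so $\B$ is a differential ideal. The pairs $(\bar\tau,\gamma)$ and $(\tau,\gamma)$ restrict to coframings on the fibres of $\pi$ and $\bar\pi$, respectively. Thus the model is a rank~2 B\"acklund transformation. Define $\epsilon$ and $A>0$ by $\epsilon A^2=\bar t/t$. Then
\[
(\omega^0,\bar\omega^0,\gamma,\omega^1,\dots,\omega^4)
=(-At\tau,\ -\bar t\bar\tau,\ \gamma,\ -\alpha,\ \xi,\ -At\beta,\ \bar\eta)
\]
is an adapted coframing with $C_2=1/(At)$, $D_4=1$ and $S_i=0$. \qed

\begin{remark}
On an integral surface of $\I_L$ that is a graph over the $(x,y)$-plane, we have $\xi=w_x\ed x$ and $\ed\xi=\rho\W\xi$. Hence $w_{xy}=(a+b)w_xw_y$. In the variables $X=-1/x$, $Y=-1/y$, this is
\[
w_{XY}=\Big(\frac1{w-X}+\frac1{w-Y}\Big)w_Xw_Y,
\]
one of Goursat's Darboux integrable equations \cite{Gou99} (equation (IV) in \cite{HZ14}). So each model matches solutions of $\I_L$ and $\I_{\bar L}$ that give the same solution of this equation. Another differential substitution into it is described in \cite{St26}.
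\end{remark}

\subsection{Existence and rigidity}

Propositions \ref{normalform} and \ref{converse} already show that the germs satisfying \eqref{hyp} are parametrized by the five constants in $(x_0,L,\bar L)$, whether or not $K$ vanishes. When $K\ne0$, the redundancy in this parametrization is easy to remove. Put
\[
\ell=Z(\log|t|),\qquad\bar\ell=Z(\log|\bar t|),\qquad
\Theta=\big(t,\ \bar t,\ \ell/K,\ \bar\ell/K\big).
\]

\begin{theorem}\label{rigidity}
Up to contact equivalence, the germs of Type $\mathscr A_1$ B\"acklund transformations with
\[
C_2,D_4,K\ne0,\qquad S_i=0\quad(i=1,\dots,4)
\]
are parametrized by four constants. More precisely, two such germs are equivalent if and only if $\Theta$ takes the same value at their base points. The values that occur are exactly the points of $\R^4$ whose first two coordinates are nonzero and distinct.
\end{theorem}

\emph{Proof.} The field $Z$ annihilates $\alpha,\beta,\tau,\bar\tau,\xi,\bar\eta$, and $\eta(Z)=\bar\xi(Z)=1$. By \eqref{names}, $\tau/\omega^0$ and $\bar\tau/\bar\omega^0$ have ratio $\epsilon A$. Since $\epsilon A^2=\bar t/t$, it follows that
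\begin{equation}\label{K}
2K=(\mu-\bar\mu)(Z)-Z(\log A)=\mu_\eta-\bar\mu_{\bar\xi}+\tfrac12(\ell-\bar\ell).
\end{equation}
By Remark \ref{intrinsic}, $Z$ and $K$ are thus intrinsic up to rescaling, which divides both by $c$. So $\Theta$ is invariant under contact equivalence.

In a model, put $n=b-a$. From \eqref{tau0} and \eqref{Pfinal} we get
\begin{equation}\label{ells}
\ell=s-(t-1)b,\qquad\bar t\,\bar\ell=\bar s-(\bar t-1)a.
\end{equation}
By \eqref{identity}, $\mu_\eta=n-\ell$ and $\bar\mu_{\bar\xi}=-n$. So \eqref{K} becomes
\begin{equation}\label{Kn}
K=n-\tfrac14(\ell+\bar\ell).
\end{equation}

Given a germ, rescale so that $K(p)=1$ and apply Proposition \ref{normalform}. At $p$ we have $a=x_0$, $b=w=0$ and $g=\bar g=1$. Hence \eqref{solved}, \eqref{ells} and \eqref{Kn} give
\[
\begin{gathered}
x_0=-1-\tfrac14(\ell+\bar\ell),\qquad L(w)=t-1+\ell w,\\
\bar L(w)=\bar t-1+\big(\bar t\,\bar\ell+(\bar t-1)x_0\big)w,
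\end{gathered}
\]
where $(t,\bar t,\ell,\bar\ell)=\Theta(p)$. So $\Theta(p)$ determines the model, and with it the germ.

Conversely, for any $(t,\bar t,\ell,\bar\ell)\in\R^4$ with $t\bar t\ne0$ and $t\ne\bar t$, these formulas define a model. At its base point $K=1$ and $\Theta$ has the prescribed value. Proposition \ref{converse} completes the proof. \qed

\subsection{Symmetries}

The \emph{cohomogeneity} of a transformation is the codimension in $N$ of the orbits of its local self-equivalences. By Theorem \ref{rigidity}, these orbits are the level sets of $\Theta$.

\begin{theorem}\label{cohomogeneity}
Let a transformation as in Theorem \ref{rigidity} have the model $N(x_0,L,\bar L)$. Its cohomogeneity is
\begin{itemize}
\item $2$, if one of $L,\bar L$ is zero;
\item $3$, if $L,\bar L$ are nonzero and proportional;
\item $4$, if $L,\bar L$ are linearly independent.
\end{itemize}
All three cases occur.
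\end{theorem}

\emph{Proof.} Consider the $\R^2$-valued functions
\[
\begin{aligned}
V&=(t-1,\ \ell)&&=g^{-1}(L,\ L'-bL),\\
\bar V&=\big(\bar t-1,\ \bar t\,\bar\ell-(\bar t-1)n\big)&&=\bar g^{-1}(\bar L,\ \bar L'-b\bar L).
\end{aligned}
\]
At every point, the pair $(V,\bar V)$ falls into the same one of the three cases as $(L,\bar L)$. Any point can serve as the base point, so it suffices to find the rank of $\Theta$ at $p$.

By \eqref{Kn}, $(V,\bar V,n)$ is obtained from $(t,\bar t,\ell,\bar\ell,K)$ by a diffeomorphism that is linear in the last three variables. So $\Theta$ is $(V,\bar V,n)$ taken modulo the simultaneous scaling of $n$ and of the second entries of $V,\bar V$. Its rank is one less than the dimension of the space spanned by the partial derivatives of $(V,\bar V,n)$ and the generator of this scaling.

At $p$, the derivative in $x$ spans the $n$-axis. Modulo this axis, the derivatives in $g$ and $\bar g$ are $-(V,0)$ and $-(0,\bar V)$. The derivatives in $w$ and $y$ and the generator of the scaling are $(TV,T\bar V)$, where $T$ sends $(v_1,v_2)$ to $(v_2,0)$, $(0,-v_1)$ and $(0,v_2)$, respectively. These three maps and the identity span $\mathfrak{gl}(2,\R)$. Therefore
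\[
\operatorname{rank}_p\Theta=\dim\operatorname{span}\big\{(V,0),\ (0,\bar V),\ (TV,T\bar V):T\in\mathfrak{gl}(2,\R)\big\}.
\]
By \eqref{distinct}, $V$ and $\bar V$ are not both zero. So this dimension is 2, 3 or 4 in the three cases. Each case occurs, because for any admissible $L,\bar L$ one can choose $x_0$ with $K(p)\ne0$. Indeed, $K(p)$ is an affine function of $x_0$ with slope $-(3\bar t+1)/(4\bar t)$, and in each case we are free to take $\bar t(p)\ne-1/3$. \qed

\begin{remark}
Comparison with the equations for $\ed H_1$ and $\ed H_2$ in \cite{Hu20} shows that the four invariants used there are related to ours by
\[
\Theta=\Big(\frac1{H_2},\ \frac{\epsilon(H_1)^2}{H_2},\ -4(H_3+1),\ -4(\epsilon H_4+1)\Big).
\]
The conditions $V=0$ and $\bar V=0$ become the two cohomogeneity~2 conditions of \cite[Theorem 4.8]{Hu20}. The condition $\det(V,\bar V)=0$ becomes the polynomial equation in that theorem.
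\end{remark}

\end{document}
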